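\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\def\cQ{\mathscr{Q}}
\def\cR{\mathscr{R}}
\def\BC{\mathbb{C}}
\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sT{\mathsf{T}}
\def\sV{\mathsf{V}}
\def\add{\operatorname{add}}
\def\Costab{\operatorname{Costab}}
\def\Coslice{\operatorname{Coslice}}
\def\Hom{\operatorname{Hom}}
\def\Im{\operatorname{Im}}
\def\K{\operatorname{K}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Global coordinates on the co-stability manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


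\keywords{Co-slicing, co-stability condition, Grothendieck group,
phase function}

\subjclass[2020]{18G80}

\begin{abstract}
J\o rgensen and Pauksztello proved that the co-stability conditions
which satisfy their condition (S) form a manifold, for any
Krull-Schmidt triangulated category with finitely generated
Grothendieck group.

We give a short, self-contained proof which writes down a single chart
for each connected component.  It needs no co-t-structures and no
deformation estimates.  It also shows that each component is an open
convex subset of $\BC^n$, cut out by explicit linear inequalities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Co-stability conditions were defined by J\o rgensen and Pauksztello in
\cite{JP1}.  They are obtained from the stability conditions of
Bridgeland \cite{Br} by reversing the direction in which morphisms
between semistable objects must vanish.  The purpose of this paper is
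to give a simpler proof of the main result of \cite{JP1}, which is the
following; see \cite[thm.\ A and thm.\ 8.3]{JP1}.

{\bf Theorem A} (J\o rgensen and Pauksztello){\bf . }
{\em
Let $\sT$ and $n$ be as in Setup \ref{set:blanket}.  The space
$\Costab( \sT )$ of co-stability conditions satisfying condition (S) is
a topological manifold of dimension $2n$, and $( Z , \cQ ) \mapsto Z$
is a local homeomorphism from it to $\Hom_{\BZ}( \K_0( \sT ) , \BC )$.
}

The idea is that the indecomposable semistable objects never change
when a co-stability condition moves.  Up to suspension they form a
basis $x_1, \ldots, x_n$ of $\K_0( \sT )$, and once they are fixed, the
axioms reduce to linear inequalities between their phases.  So the
logarithms of $Z( x_1 ), \ldots, Z( x_n )$ are coordinates on a whole
component, and the proof gives more than Theorem A:

{\bf Theorem B. }
{\em
Each connected component of $\Costab( \sT )$ is homeomorphic to an open
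convex set
\[
  \{\, w \in \BC^n \mid \Im w_j - \Im w_l > h_{jl}
       \mbox{ for all } j \neq l \,\}
\]
with $h_{jl} \in \BZ \cup \{ -\infty \}$.  In particular, it is
homeomorphic to $\BC^n$.
}

This accounts for the shape of two known examples: the co-stability
manifold is $\BC$ for the dual numbers \cite[thm.\ B]{JP1} and a
disjoint union of copies of $\BC^2$ for the Kronecker algebra
\cite{JP2}.  We are not aware of an earlier general statement, or of a
proof of Theorem A other than the original one.

{\em Relation to the paper \cite{JP1} and other earlier work. }
The original proof describes the subcategories $\cQ( I )$ by
orthogonality, uses this to attach a bounded co-t-structure with known
co-heart to a co-slicing, and invokes Bondarko's computation of $\K_0$
\cite[thm.\ 5.3.1]{Bo}, which rests on weight complexes.  It goes on to
verify the axioms of a metric and to prove separation and deformation
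results modelled on \cite{Br}.

The proof below consists of a sorting lemma, a cancellation lemma, and
a formula for the distance.  The only non-elementary fact about
triangulated categories which it quotes is the associativity of the
operation $*$.  In particular, what is needed from Bondarko's theorem
is proved here.

Several ingredients are borrowed.  Sorting the factors of a filtration
is a standard device; see the proof of \cite[prop.\ 8.4]{JP1} and
\cite[lem.\ 2.1]{CLZZ}.  Proposition \ref{pro:distance}(i) adapts
arguments from \cite[rmk.\ 3.7, prop.\ 6.2, and sec.\ 11]{JP1}.
Logarithmic coordinates are familiar from computations of stability
manifolds such as \cite{O}.  Proposition \ref{pro:basis} is a case of
Bondarko's theorem, and the homomorphism $\gamma$ in its proof is the
one used in the direct proofs of Aihara and Iyama
\cite[thm.\ 2.27]{AI} and of Chen, Li, Zhang, and Zhao \cite{CLZZ}.
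The latter requires a Jordan-H\"older argument and a horseshoe lemma.
We avoid both by allowing unsorted filtrations and reducing to
filtrations of the zero object.

{\em Conventions and setup. }
As in \cite{JP1}, the word manifold refers to a Hausdorff, locally
Euclidean space.  It may be empty, and nothing is asserted about the
number of components.

Section \ref{sec:definitions} collects the definitions.  Section
\ref{sec:phase} describes co-slicings by phase functions.  Section
\ref{sec:K} finds a basis of the Grothendieck group.  Section
\ref{sec:distance} computes the distance between nearby co-slicings.
Section \ref{sec:manifold} deduces Theorems A and B from Theorem
\ref{thm:main}.  Section \ref{sec:example} works out an example.

\begin{Setup}
\label{set:blanket}
We fix a Krull-Schmidt triangulated category $\sT$ with suspension
$\Sigma$.  It is assumed to be essentially small, with $\K_0( \sT )$
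finitely generated of rank $n$.
\end{Setup}

Isomorphic objects are identified and subcategories are full.  Groups
of morphisms are written $\sT( a , b )$.  If $X$ is a set of
indecomposable objects, then $\add X$ consists of the finite direct
sums of members of $X$, including $0$.  By the Krull-Schmidt theorem it
is closed under direct summands, and its indecomposable objects are
the members of $X$.

For sets of objects $\sA$ and $\sB$, let $\sA * \sB$ be the set of
objects $t$ which sit in a distinguished triangle
$a \rightarrow t \rightarrow b \rightarrow \Sigma a$ with $a \in \sA$
and $b \in \sB$.  We write $a$ for $\{ a \}$, and the empty product is
$0$.  The operation $*$ preserves inclusions and commutes with
$\Sigma$.  It is associative by the octahedral axiom
\cite[lem.\ 1.3.10]{BBD}.  Since a triangle splits when its third
morphism is zero,
\begin{equation}
\label{equ:split}
  a \oplus b \in a * b,
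  \quad \mbox{and} \quad
  \sT( b , \Sigma a ) = 0 \;\Rightarrow\; a * b = \{ a \oplus b \}.
\end{equation}
Rotating triangles gives
\begin{equation}
\label{equ:rotate}
  t \in a * b \;\Leftrightarrow\; a \in \Sigma^{-1}b * t,
  \quad \mbox{and} \quad
  0 \in a * b \;\Leftrightarrow\; b = \Sigma a.
\end{equation}
Finally, for fixed $t$, each of the conditions $\sT( t , u ) = 0$ and
$\sT( u , t ) = 0$ on $u$ is preserved by extensions and direct
summands.

\section{Co-stability conditions}
\label{sec:definitions}

This section states the definitions behind Theorem A.  They are those
of \cite[secs.\ 3, 4, 6, and 8]{JP1}, with towers of triangles written
as $*$-products.

\begin{Definition}
\label{def:co-slicing}
A co-slicing $\cQ$ assigns to each $s \in \BR$ a subcategory $\cQ( s )$
of $\sT$, closed under finite direct sums and direct summands, in such
a way that
\begin{enumerate}
  \item  $\cQ( s+1 ) = \Sigma \cQ( s )$,
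\smallskip
  \item  $\sT \big( \cQ( s ) , \cQ( s' ) \big) = 0$ for $s < s'$,
\smallskip
  \item  each object of $\sT$ lies in a product $q_1 * \cdots * q_r$
  with $q_j \in \cQ( s_j )$ and $s_1 < \cdots < s_r$.
\end{enumerate}
It satisfies condition (S) if $\sT( x , y ) = 0$ whenever $x$ and $y$
are distinct indecomposable objects of the same $\cQ( s )$.  The set of
such co-slicings is $\Coslice( \sT )$.
\end{Definition}

\begin{Definition}
\label{def:distance}
For an interval $I$, let $\cQ( I )$ be the closure of
$\bigcup_{ s \in I } \cQ( s )$ under extensions and direct summands.
The distance from $\cQ$ to $\cR$ is
\[
  d( \cQ , \cR ) = \inf \big\{\, \varepsilon > 0 \;\big|\;
  \cQ( s ) \subseteq \cR( [ s - \varepsilon , s + \varepsilon ] )
  \mbox{ for all } s \,\big\}.
\]
A subset of $\Coslice( \sT )$ is open if, with each $\cQ$, it contains
a ball $\{\, \cR \in \Coslice( \sT ) \mid d( \cQ , \cR ) < \varepsilon \,\}$
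for some $\varepsilon > 0$.
\end{Definition}

This is the metric topology of \cite{JP1}, but we will not need to know
that $d$ is a metric.

\begin{Definition}
\label{def:Costab}
Let $\K_0( \sT )^* = \Hom_{\BZ}( \K_0( \sT ) , \BC ) \cong \BC^n$.  A
pair $( Z , \cQ )$ of an element $Z \in \K_0( \sT )^*$ and a co-slicing
$\cQ$ is a co-stability condition if
\[
  Z( q ) \in \BR_{>0} \exp( i\pi s )
  \quad \mbox{whenever } 0 \neq q \in \cQ( s ).
\]
Those which satisfy (S) form the subspace $\Costab( \sT )$ of
$\K_0( \sT )^* \times \Coslice( \sT )$.
\end{Definition}

\section{Phase functions}
\label{sec:phase}

This section separates a co-slicing into a set of indecomposable
objects and a function on that set.  The point is that Definition
\ref{def:co-slicing}(iii) becomes a condition on the set alone.

\begin{Definition}
\label{def:phase}
Let $X$ be a set of indecomposable objects such that $\Sigma X = X$ and
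each object of $\sT$ lies in a finite $*$-product of members of $X$.  A
phase function on $X$ is a map $\varphi : X \rightarrow \BR$ such that
$\varphi( \Sigma x ) = \varphi( x ) + 1$ and
\begin{equation}
\label{equ:phase}
  x \neq y, \;\; \sT( x , y ) \neq 0
  \;\;\Rightarrow\;\; \varphi( x ) \geq \varphi( y ).
\end{equation}
It is strict if \eqref{equ:phase} holds with $>$ in place of $\geq$.
We call $X$ a frame if it has a phase function, and we write
$\cQ_{\varphi}( s ) = \add \varphi^{-1}( s )$.
\end{Definition}

\begin{Lemma}[Sorting]
\label{lem:sort}
Let $\varphi$ be a phase function on $X$ and let
$a_1, \ldots, a_m \in \add X$.  There are $s_1 < \cdots < s_r$ and
$q_j \in \cQ_{\varphi}( s_j )$ such that
\[
  a_1 * \cdots * a_m \subseteq q_1 * \cdots * q_r
  \quad \mbox{and} \quad
  a_1 \oplus \cdots \oplus a_m = q_1 \oplus \cdots \oplus q_r.
\]
\end{Lemma}

\begin{proof}
By \eqref{equ:split}, replacing a factor with the $*$-product of its
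indecomposable summands can only enlarge the product, so we may assume
that each $a_j$ is in $X$.  If $a \in \cQ_{\varphi}( s )$ and
$b \in \cQ_{\varphi}( s' )$ with $s \geq s'$, then
$\sT( b , \Sigma a ) = 0$ by \eqref{equ:phase}, whence
\[
  a * b = \{ a \oplus b \} \subseteq b * a.
\]
Use the inclusion to swap neighbouring factors until the phases are
non-decreasing, then use the equality to merge factors of equal phase.
\end{proof}

\begin{Proposition}
\label{pro:bijection}
The map $( X , \varphi ) \mapsto \cQ_{\varphi}$ is a bijection from
frames equipped with a phase function to co-slicings.  The co-slicing
$\cQ_{\varphi}$ satisfies (S) if and only if $\varphi$ is strict.
\end{Proposition}

\begin{proof}
Parts (i) and (ii) of Definition \ref{def:co-slicing} are immediate for
$\cQ_{\varphi}$, and (iii) follows from Lemma \ref{lem:sort}.

Conversely, given $\cQ$, let $X$ be the set of indecomposable objects
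which lie in some $\cQ( s )$.  For $x \in X$ this $s$ is unique, by
(ii) and $\sT( x , x ) \neq 0$; call it $\varphi( x )$.  By (iii) and
\eqref{equ:split}, each object lies in a $*$-product of members of $X$.
By (i) and (ii), we have $\Sigma X = X$ and $\varphi$ is a phase
function.  The two constructions are mutually inverse by the
Krull-Schmidt theorem.  Condition (S) says exactly that equality does
not occur in \eqref{equ:phase}.
\end{proof}

\section{The Grothendieck group}
\label{sec:K}

This section shows that a frame $X$ is, up to suspension, a basis of
$\K_0( \sT )$.

Since $X$ has a phase function, $\Sigma$ acts freely on it.  Choose a
set $B$ of orbit representatives and let $F$ be the free abelian group
on $B$.  The Krull-Schmidt theorem lets us define
$\langle a \rangle \in F$ for $a \in \add X$ by
\[
  \langle \Sigma^k b \rangle = (-1)^k b \;\mbox{ for } b \in B,
  \qquad
  \langle a \oplus a' \rangle = \langle a \rangle + \langle a' \rangle.
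\]
The next proof imitates the usual argument that a bounded exact complex
of projective modules has Euler characteristic zero.

\begin{Lemma}[Cancellation]
\label{lem:cancel}
If $a_1, \ldots, a_m \in \add X$ and $0 \in a_1 * \cdots * a_m$, then
$\langle a_1 \rangle + \cdots + \langle a_m \rangle = 0$.
\end{Lemma}

\begin{proof}
The integer part of a phase function is again a phase function, so $X$
has one with values in $\BZ$; call it $\varphi$.  Applying Lemma
\ref{lem:sort} and inserting zero factors, we may assume that the
phases are consecutive, say $a_j \in \cQ_{\varphi}( k+j )$.  For such
products we use induction on $m$, the case $m \leq 1$ being trivial.

Let $m \geq 2$.  By \eqref{equ:rotate} there is
$e \in a_3 * \cdots * a_m$ with $\Sigma a_1 \in a_2 * e$, that is,
$a_2 \in \Sigma^{-1}e * \Sigma a_1$.  Now $\Sigma a_1$ has phase $k+2$
and $a_3, \ldots, a_m$ have larger phases, so
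$\sT( \Sigma a_1 , e ) = 0$.  Hence \eqref{equ:split} gives
\[
  a_2 = \Sigma^{-1}e \oplus \Sigma a_1.
\]
Thus $a' = \Sigma^{-1}e$ lies in $\cQ_{\varphi}( k+2 )$ and
$\langle a' \rangle = \langle a_1 \rangle + \langle a_2 \rangle$.  Since
$0 \in a' * e \subseteq a' * a_3 * \cdots * a_m$, the induction
hypothesis finishes the proof.
\end{proof}

\begin{Proposition}
\label{pro:basis}
The classes $[b]$ for $b \in B$ form a basis of $\K_0( \sT )$.  In
particular, each frame consists of exactly $n$ orbits under $\Sigma$.
\end{Proposition}

\begin{proof}
Each object $t$ lies in a product $a_1 * \cdots * a_m$ with
$a_j \in X$, so the classes generate $\K_0( \sT )$.  Set
$\gamma( t ) = \sum_j \langle a_j \rangle$.  If also
$t \in c_1 * \cdots * c_r$ with $c_l \in X$, then
\[
  0 \in t * \Sigma t
  \subseteq a_1 * \cdots * a_m * \Sigma c_1 * \cdots * \Sigma c_r,
\]
so $\sum_j \langle a_j \rangle = \sum_l \langle c_l \rangle$ by Lemma
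\ref{lem:cancel}.  Hence $\gamma$ is well defined.  If
$t \in t' * t''$, then concatenating products for $t'$ and $t''$ shows
$\gamma( t ) = \gamma( t' ) + \gamma( t'' )$.  So $\gamma$ induces a
homomorphism $\K_0( \sT ) \rightarrow F$.  It sends $[b]$ to $b$, which
proves linear independence.
\end{proof}

\section{The distance between co-slicings}
\label{sec:distance}

This section shows that nearby co-slicings have the same frame, and
that $d$ is the maximum norm distance once the frame is fixed.

\begin{Proposition}
\label{pro:distance}
Let $\varphi$ and $\psi$ be phase functions on frames $X$ and $Y$, and
let $x_1, \ldots, x_n$ represent the orbits in $X$.
\begin{enumerate}
  \item  If $d( \cQ_{\varphi} , \cQ_{\psi} ) < \frac{1}{2}$, then
  $X = Y$.
\smallskip
  \item  If $X = Y$, then $d( \cQ_{\varphi} , \cQ_{\psi} )
  = \max_j | \varphi( x_j ) - \psi( x_j ) |$, read as $0$ if $n = 0$.
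\end{enumerate}
\end{Proposition}

\begin{proof}
(i)  Each $x \in X$ lies in $\cQ_{\psi}( I )$ for an interval $I$ of
length less than $1$.  For $y, y' \in \psi^{-1}( I )$ we have
$\sT( y' , \Sigma y ) = 0$ by \eqref{equ:phase}.  So
$\add \psi^{-1}( I )$ is closed under extensions by \eqref{equ:split},
and therefore equals $\cQ_{\psi}( I )$.  Hence $x \in Y$.  This proves
$X \subseteq Y$, and both sets consist of $n$ orbits by Proposition
\ref{pro:basis}.

(ii)  Let $x \in X$ and let $I$ be an interval.  If $\psi( x ) \in I$
then $x \in \cQ_{\psi}( I )$.  Otherwise $\psi( x )$ is below or above
$I$, so $\sT( x , - )$ or $\sT( - , x )$ vanishes on $\cQ_{\psi}( I )$,
and $x \notin \cQ_{\psi}( I )$.  The inclusions in Definition
\ref{def:distance} therefore hold if and only if
$| \varphi( x ) - \psi( x ) | \leq \varepsilon$ for all $x \in X$.
Finally, $\varphi - \psi$ is constant on orbits.
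\end{proof}

\section{The co-stability manifold}
\label{sec:manifold}

This section writes down the charts and proves Theorems A and B.

For each frame $X$, choose orbit representatives $x_1, \ldots, x_n$ and
set
\[
  h_{jl} = \sup \{\, k \in \BZ \mid \sT( x_j , \Sigma^k x_l ) \neq 0 \,\}.
\]
Any phase function $\varphi$ on $X$ gives the bound
$h_{jl} \leq \varphi( x_j ) - \varphi( x_l )$.  Hence
$h_{jl} \in \BZ \cup \{ -\infty \}$ and $h_{jj} = 0$.  The set
\[
  P_X = \{\, p \in \BR^n \mid p_j - p_l > h_{jl}
             \mbox{ for all } j \neq l \,\}
\]
is open and convex, and may be empty.  For $p \in \BR^n$, define
$\varphi_p : X \rightarrow \BR$ by $\varphi_p( \Sigma^k x_j ) = p_j + k$.

\begin{Theorem}
\label{thm:main}
There is a homeomorphism
\[
  \coprod_{ X \text{ a frame} } ( \BR^n + iP_X )
  \;\longrightarrow\; \Costab( \sT )
\]
which sends $w = u + ip$ to $( Z_w , \cQ_{\varphi_p} )$, where
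$Z_w( x_j ) = \exp( \pi w_j )$.
\end{Theorem}

\begin{proof}
The co-slicing:  Every phase function on $X$ has the form $\varphi_p$
for a unique $p \in \BR^n$.  By definition, $\varphi_p$ is a strict
phase function if and only if $p_j > p_l + k$ whenever
$x_j \neq \Sigma^k x_l$ and $\sT( x_j , \Sigma^k x_l ) \neq 0$.  For
$j = l$ this is automatic since $h_{jj} = 0$, and the remaining
conditions say $p \in P_X$.  So Proposition \ref{pro:bijection} gives a
bijection
\[
  \coprod_X P_X \rightarrow \Coslice( \sT ),
  \qquad p \mapsto \cQ_{\varphi_p}.
\]
By Proposition \ref{pro:distance}, the ball of radius
$\varepsilon \leq \frac{1}{2}$ about $\cQ_{\varphi_p}$ corresponds to
the maximum norm ball of radius $\varepsilon$ about $p$ in $P_X$.  So
the bijection is a homeomorphism.

The homomorphism $Z$:  By Proposition \ref{pro:basis}, the values
$z_j = Z( x_j )$ are linear coordinates on $\K_0( \sT )^*$.  Since $Z$
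is additive and $Z( \Sigma t ) = -Z( t )$, the pair
$( Z , \cQ_{\varphi_p} )$ is a co-stability condition if and only if
$z_j \in \BR_{>0} \exp( i\pi p_j )$ for each $j$.  Hence
$\Costab( \sT )$ is the topological disjoint union of the spaces
\[
  \{\, ( z , p ) \in \BC^n \times P_X \mid
       z_j \in \BR_{>0} \exp( i\pi p_j ) \mbox{ for each } j \,\}.
\]
The map in the theorem sends $\BR^n + iP_X$ continuously to this space,
and has the continuous inverse $w_j = \frac{1}{\pi} \log | z_j | + ip_j$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
A disjoint union of open subsets of $\BC^n$ is a manifold of dimension
$2n$.  In coordinates, $( Z , \cQ ) \mapsto Z$ is the local
homeomorphism $w \mapsto ( \exp( \pi w_1 ) , \ldots , \exp( \pi w_n ) )$.
This proves Theorem A.

The non-empty sets $\BR^n + iP_X$ are convex, so they are the connected
components.  A non-empty open convex subset of a Euclidean space is
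homeomorphic to the whole space.  This proves Theorem B.
\end{proof}

\begin{Remark}
\label{rmk:deformation}
The separation and deformation results \cite[props.\ 6.2 and 8.4]{JP1}
were not used, but they can be read off with their original constants.

If two co-stability conditions have the same $Z$ and co-slicings at
distance less than $\frac{1}{2}$, then by Proposition
\ref{pro:distance} they have the same frame, and the phases differ by
even integers of modulus less than $\frac{1}{2}$.  So they are equal.

Now let $( Z , \cQ_{\varphi} ) \in \Costab( \sT )$, and let
$0 < \varepsilon < \frac{1}{2}$ be such that distinct values of
$\varphi$ differ by more than $2\varepsilon$.  Suppose
$| W( x_j ) - Z( x_j ) | < \sin( \pi\varepsilon ) | Z( x_j ) |$ for each
$j$.  Then $W( x_j ) \in \BR_{>0} \exp( i\pi p_j )$ with
$| p_j - \varphi( x_j ) | < \varepsilon$.  If $j \neq l$ and $h_{jl}$ is
finite, then $\varphi( x_j ) - \varphi( \Sigma^{h_{jl}} x_l )$ is
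positive, hence greater than $2\varepsilon$, and so
$p_j - p_l > h_{jl}$.  Thus $( W , \cQ_{\varphi_p} ) \in \Costab( \sT )$
and $d( \cQ_{\varphi} , \cQ_{\varphi_p} ) < \varepsilon$.
\end{Remark}

\section{Example: The quiver $A_2$ and the role of condition (S)}
\label{sec:example}

This section computes the co-stability manifold of the category
considered in \cite[sec.\ 11]{JP1}, and shows what happens when (S) is
dropped.

Let $\sV$ be the compact derived category of the path algebra of $A_2$
over an algebraically closed field.  Here $n = 2$.  The
Auslander-Reiten quiver $\BZ A_2$ numbers the indecomposable objects as
$v_r$ for $r \in \BZ$, with
\[
  \Sigma v_r = v_{r+3}, \qquad
  v_{r+1} \in v_r * v_{r+2}, \qquad
  \sV( v_r , v_s ) \neq 0 \;\Leftrightarrow\; s \in \{ r , r+1 \}.
\]
By Proposition \ref{pro:basis}, a frame consists of two of the three
orbits, say those of $x_1 = v_r$ and $x_2 = v_{r+1}$.  For each of the
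three choices, every object is a repeated extension of objects in these
orbits, because $v_{r+2} \in x_2 * \Sigma x_1$.  The only non-zero
morphisms between distinct members go from $\Sigma^k x_1$ to
$\Sigma^k x_2$.  So $\varphi_p$ is a phase function precisely when
$p_1 \geq p_2$, and is strict precisely when $p_1 > p_2$.

Hence there are three frames, and $\Costab( \sV )$ is the disjoint
union of three copies of
\[
  \{\, w \in \BC^2 \mid \Im w_1 > \Im w_2 \,\}.
\]
Propositions \ref{pro:bijection}, \ref{pro:basis}, and
\ref{pro:distance} do not assume (S).  So the proof of Theorem
\ref{thm:main} also identifies the space of all co-stability conditions
on $\sV$, with three copies of the closed half space
$\Im w_1 \geq \Im w_2$.  This space has a boundary, and condition (S)
removes exactly the boundary points.

\end{document}
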